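\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\osigma}{{\overline\sigma}}
\newcommand{\otau}{{\overline\tau}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\tT}{{\widetilde T}}
\newcommand{\tbeta}{{\widetilde\beta}}
\newcommand{\Ohat}{\mathcal O_{\widehat{X|Y_\tau},p}}
\renewcommand{\Re}{\operatorname{Re}}
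\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Comparing Gevrey and Nilsson solutions]{An elementary comparison of Gevrey and formal Nilsson solutions of $A$-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C70, 13N10, 14M25, 32C38.}
\keywords{$A$--hypergeometric system, Gevrey series, formal Nilsson series, regular triangulation.}

\begin{abstract}
Fern\'andez-Fern\'andez showed that Gevrey solutions of an $A$--hypergeometric system along a coordinate subspace are formal Nilsson solutions, and gave conditions under which the two spaces agree and their dimension is a volume. We give an elementary proof. Each space is described by the monomials allowed in its elements, and the comparison becomes an inclusion of triangulations. No pointedness hypothesis is needed.
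\end{abstract}
\maketitle

\section*{Introduction}

Let $A=(a_{ij})$ be an integer $d\times n$ matrix of rank $d$, put $L:=\ker_\ZZ(A)$ and let $\beta\in\CC^d$. In the Weyl algebra $D=\CC[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle$, the toric and Euler operators
\[
\partial^{u_+}-\partial^{u_-}\quad(u\in L),\qquad
E_i-\beta_i:=\sum_{j=1}^n a_{ij}x_j\partial_j-\beta_i\quad(1\le i\le d)
\]
generate a left ideal $H_A(\beta)$, the $A$--hypergeometric system of Gel'fand, Graev, Kapranov and Zelevinsky \cite{GGZ,GKZ}. Here $u_+,u_-\in\NN^n$ are the positive and negative parts of $u$. If $\ZZ A=\ZZ^d$, the rank of $M_A(\beta):=D/H_A(\beta)$ is the normalized volume $\vol(A)$ except on the set $\varepsilon(A):=\{\beta\mid\rank(M_A(\beta))>\vol(A)\}$, see \cite{Ado,MMW}.

Two kinds of possibly divergent solutions have been studied: Gevrey series along a coordinate subspace $Y_\tau$ \cite{Fer10}, and formal Nilsson series in the direction of a weight vector $w$ \cite{DMM,SST}. Fern\'andez-Fern\'andez \cite[Theorems 3.3 and 3.4]{Fer19} compared them for all $\beta$ and suitable $w$. If the submatrix $A_\tau$ is pointed of rank $d$, every solution of the first kind is of the second kind. If moreover $A_\tau$ and $A$ span the same cone, the two spaces coincide, and they have dimension $\vol(\tau)$ for $\beta\notin\varepsilon(A)$. Her proof, the only one we know of, works with initial ideals in $D$ and their exponents. It uses the convergence theorem \cite[Theorem 6.4]{DMM}, the regular holonomicity of homogeneous systems and, for the dimension, results on characteristic cycles from \cite{SW,BF}.

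In this note we prove these theorems without those tools, see Theorems \ref{thm:subset} and \ref{thm:equal}. The \emph{type} of a monomial $x^v(\log x)^m$ is the set of variables in which it is not a polynomial. We show that a series solution is a Nilsson solution exactly when all its types are faces of the triangulation $T_w$ of $A$, and a Gevrey solution exactly when they are faces of a triangulation $T(\tau)$ of $A_\tau$. The comparison is then the inclusion $T(\tau)\subseteq T_w$. The convergence theorem is proved along the way from one inequality between coefficients, and the dimension is obtained by counting solutions for two triangulations. The only facts on $D$--modules that we need are holonomicity and the Cauchy--Kovalevskaya--Kashiwara theorem. The argument also removes the pointedness hypotheses and bounds the dimension for $\beta\in\varepsilon(A)$.

Several ingredients come from earlier work. The restriction on types extends Saito's \cite[Lemma 4.2 and Proposition 5.4]{Sai}, and is proved by his device of iterating one toric relation. The bound on logarithmic degrees is a standard Stanley--Reisner argument; see \cite{Sti,Nag} for related uses of simplicial complexes. Okuyama \cite{Oku} has recently proved finiteness theorems for solutions with weights bounded below, also without pointedness; he does not treat convergence. The principle that the support of a hypergeometric series and its domain of convergence control each other appears in \cite{PST}. Expanding a Gevrey solution into solutions for $A_\tau$ is \cite[Lemma 6.11]{Fer10}, and is also the first step in \cite{Fer19}. Finally, our dimension count combines the perturbation method of \cite[Theorem 3.5.1]{SST} with the homogenization of \cite[Section 3]{DMM}. Everything we use from these sources is proved below.

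\section{Preliminaries.}

\subsection{Notations.}
We assume $\ZZ A=\ZZ^d$ only in statements about volumes; the others therefore apply to submatrices of rank $d$. Let $a_1,\dots,a_n$ be the columns of $A$. We write $\one=(1,\dots,1)$, $\ell(v)=\sum_jv_j$ and $\|v\|=\max_j|v_j|$. For $\tau\subseteq\{1,\dots,n\}$, let $\otau$ be its complement, $A_\tau$ the corresponding submatrix, $\pos(\tau)$ the cone spanned by its columns, and $\Delta_\tau$ the convex hull of these columns and $0$. Then $\vol(\tau)$ is $d!$ times the Euclidean volume of $\Delta_\tau$.

A \emph{maximal simplex} is a set $\sigma$ with $A_\sigma$ invertible. Let $\beta^\sigma$ be the solution of $Av=\beta$ supported in $\sigma$, and let $B_\sigma$ be the rational $n\times(n-d)$ matrix, independent of $\beta$, such that
\[
Av=\beta\iff v=\beta^\sigma+B_\sigma v_\osigma .
\]
If $K$ is a set of maximal simplices, a \emph{face} of $K$ is a subset of one of them, and $\vol(K):=\sum_{\sigma\in K}\vol(\sigma)$.

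\subsection{Regular triangulations.}
We call $w\in\RR^n_{>0}$ \emph{generic} if $\langle w,u\rangle\ne0$ for all $u\in L\setminus\{0\}$ (see also Remark \ref{rem:choices}). It defines the regular triangulation $T_w:=\{\sigma\mid wB_\sigma>0\}$. The cones $\pos(\sigma)$, $\sigma\in T_w$, cover $\pos(A)$ and have disjoint interiors \cite[Chapter 8]{Stu}.

Let $\Gamma_A$ be the set of facets of $\Delta_A$ that miss the origin. We say that $T_w$ \emph{refines} $\Gamma_A$ if each $\sigma\in T_w$ lies in one of them, that is, $\one B_\sigma\ge0$. The simplices $\Delta_\sigma$ then cover $\Delta_A$, so $\vol(T_w)=\vol(A)$. This happens when $w$ is close to $\one$, and for every generic $w$ when $\one$ is a row of $A$.

\begin{lemma}\label{lem:G}
For generic $w$ there is a finite set $G\subseteq L$ such that every nonface of $T_w$ contains $\supp(u_+)$ for some $u\in G$, and $\langle w,u\rangle>0$ for all $u\in G$. If $T_w$ refines $\Gamma_A$, then also $\ell(u)\ge0$ for all $u\in G$.
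\end{lemma}

\begin{proof}
Given a nonface $J$, choose $\sigma\in T_w$ with $\sum_{j\in J}a_j\in\pos(\sigma)$. Then $r\sum_{j\in J}a_j=A\nu$ for an integer $r\ge1$ and some $\nu\in\NN^n$ supported in $\sigma$. The vector $u=r\sum_{j\in J}e_j-\nu\in L$ has $\supp(u_+)\subseteq J$. Both inequalities follow from $u=B_\sigma u_\osigma$, since $u_\osigma\ge0$, and $u_\osigma\neq0$ because $J\not\subseteq\sigma$.
\end{proof}

\subsection{Logarithmic series.}
Let $\cL$ be the space of all formal sums
\[
F=\sum_{v\in\CC^n}F_v,\qquad F_v=x^vh_v(\log x),\qquad h_v\in\CC[y_1,\dots,y_n],
\]
with no condition on $\supp(F):=\{v\mid h_v\ne0\}$. It is a $D$--module, with
\[
\partial^\nu F_v=x^{v-\nu}\bigl([v+\partial_y]_\nu h_v\bigr)(\log x),\qquad
[s]_\nu:=\prod_js_j(s_j-1)\cdots(s_j-\nu_j+1).
\]
Comparing terms, we see that $F$ is a solution of $H_A(\beta)$ if and only if
\begin{align}
Av=\beta\ \text{ and }\ (A\partial_y)h_v&=0 &&\text{for }v\in\supp(F),\label{eq:euler}\\
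[v+\partial_y]_{u_+}h_v&=[v-u+\partial_y]_{u_-}h_{v-u} &&\text{for }v\in\CC^n,\ u\in L.\label{eq:toric}
\end{align}
In particular, the part of a solution supported in a union of classes modulo $\ZZ^n$ is again a solution.

We say that $F$ has \emph{finite determination} if $\supp(F)$ meets finitely many classes modulo $\ZZ^n$ and the $h_v$ have bounded degree. Then $F$ is a finite sum $\sum x^\lambda(\log x)^mg_{\lambda,m}$, where the $g_{\lambda,m}$ are formal Laurent series and distinct $\lambda$ are incongruent modulo $\ZZ^n$.

Let $\Omega$ be the set of $y\in\CC^n$ with real part in a given open convex set, and let $\cU=\exp(\Omega)$. We say that such an $F$ \emph{converges on} $\cU$ if $\sum_v\|h_v\|\,|x^v|$ converges locally uniformly in $y=\log x\in\Omega$, for some norm on the polynomials of the given degree. Fixing $p\in\cU$ and a value of $\log p$, we obtain a holomorphic germ at $p$. This summation map is $D$--linear. It is also injective: replace $y$ by $y+2\pi ik$ and use the linear independence of the functions $k^me^{2\pi i\langle\lambda,k\rangle}$ of $k\in\ZZ^n$.

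As $M_A(\beta)$ is holonomic \cite[Theorem 3.9]{Ado}, the Cauchy--Kovalevskaya--Kashiwara theorem \cite[Theorem 1.4.19]{SST} takes the following form.

\begin{theorem}\label{thm:CKK}
Let $\cU\subseteq\CC^n$ be open. If the principal symbols of the elements of $H_A(\beta)$ have no common zero $(x,\xi)$ with $x\in\cU$ and $\xi\ne0$, the holomorphic solutions form a local system on $\cU$, of finite rank equal to $\rank(M_A(\beta))$.
\end{theorem}

\subsection{Gevrey solutions.}
Let $X=\CC^n$ and $p\in Y_\tau:=\{x_j=0\text{ for }j\notin\tau\}$. The ring $\Ohat$ consists of the series $f=\sum_{\alpha\in\NN^\otau}f_\alpha(x_\tau)x_\otau^\alpha$ whose coefficients are holomorphic on a common neighborhood of $p$ in $Y_\tau$. Such a series is Gevrey of order $s$ if $\sum_\alpha(\alpha!)^{1-s}f_\alpha x_\otau^\alpha$ converges near $p$. Formal solutions of a holonomic system are always Gevrey of some order, so, as in \cite{Fer19}, the \emph{space of Gevrey solutions} along $Y_\tau$ at $p$ means $\Hom_D(M_A(\beta),\Ohat)$. In the one case where this identification matters, we check it in Remark \ref{rem:gevrey}.

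\subsection{Formal Nilsson solutions.}
The \emph{weight} of $v\in\CC^n$ is $\Re\langle w,v\rangle$, and the weights of $F\in\cL$ are those of the points of its support.

\begin{definition}[{\cite[Definition 2.6 and Remark 2.7]{DMM}}]
A solution $F\in\cL$ of $H_A(\beta)$ is \emph{basic in the direction of $w$} if the $h_v$ have bounded degree and there is $v\in\supp(F)$ such that $\supp(F)\subseteq v+L$ and $\langle w',v'-v\rangle\ge0$ for all $v'\in\supp(F)$ and all $w'$ in some neighborhood of $w$. The span of these solutions is the space $\cN_w(H_A(\beta))$ of \emph{formal Nilsson solutions}.
\end{definition}

\section{The monomials of formal Nilsson solutions of $H_A(\beta)$.}

In this section we describe $\cN_w(H_A(\beta))$ in terms of $T_w$ alone, and then study its convergence and its dimension.

\begin{definition}
The \emph{type} of $x^v(\log x)^m$ is the set $\{j\mid v_j\notin\NN\text{ or }m_j>0\}$. For a set $K$ of maximal simplices, $\cS_K(A,\beta)$ is the space of solutions $F\in\cL$ of $H_A(\beta)$ in which the type of every monomial is a face of $K$.
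\end{definition}

By \eqref{eq:euler}, the elements of $\cS_K(A,\beta)$ are supported in
\[
P_K:=\bigcup_{\sigma\in K}P_\sigma,\qquad\text{where }P_\sigma:=\beta^\sigma+B_\sigma\NN^\osigma .
\]
This set meets finitely many classes modulo $\ZZ^n$, because $B_\sigma$ is rational. Since $wB_\sigma>0$ for $\sigma\in T_w$, there are constants $c,c'>0$ such that
\begin{equation}\label{eq:growth}
\Re\langle w,v\rangle\ge c\|v\|-c'\qquad\text{for all }v\in P_{T_w}.
\end{equation}

\begin{prop}\label{prop:types}
Let $w$ be generic and $T=T_w$. For a solution $F\in\cL$ of $H_A(\beta)$ the following are equivalent:
\begin{enumerate}
\item[i)] $F\in\cN_w(H_A(\beta))$;
\item[ii)] the weights of $F$ are bounded below;
\item[iii)] $F\in\cS_T(A,\beta)$;
\item[iv)] $\supp(F)\subseteq P_T$.
\end{enumerate}
In this case $\deg(h_v)\le d$ for all $v$, so $F$ has finite determination.
\end{prop}

\begin{proof}
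The implication i)$\Rightarrow$ii) is immediate, and we have just seen iii)$\Rightarrow$iv)$\Rightarrow$ii).

ii)$\Rightarrow$iii). Consider $\partial^\nu$ acting on finite sums of monomials. It is the tensor product of the one-variable maps $\partial_j^{\nu_j}$, whose kernels are spanned by the $x_j^k$ with $0\le k<\nu_j$. Its kernel is therefore spanned by monomials whose type does not contain $\supp(\nu)$. Suppose that some $F_v$ has a monomial whose type $J$ is a nonface, and take $u\in G$ with $\supp(u_+)\subseteq J$, as in Lemma \ref{lem:G}. Then
\[
\partial^{ku_-}F_{v-ku}=\partial^{ku_+}F_v\ne0\qquad\text{for all }k\in\NN .
\]
So all the points $v-ku$ lie in $\supp(F)$, and their weights tend to $-\infty$.

iii)$\Rightarrow$i). Suppose that some $h_v$ has monomials of degree greater than $d$. Choose one, $y^m$, with maximal support, and $\sigma\in T$ containing $\supp(m)$. As $\sigma$ has $d$ elements, $m_i\ge2$ for some $i\in\sigma$. By \eqref{eq:euler}, a row of $A_\sigma^{-1}A$ gives an operator $\partial_{y_i}+\sum_{j\notin\sigma}c_j\partial_{y_j}$ that kills $h_v$. Looking at the coefficient of $y^{m-e_i}$, we find that $h_v$ contains $y^{m-e_i+e_j}$ for some $j\notin\sigma$. This monomial has the same degree and a larger support, a contradiction.

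Thus $F$ has finite determination, and we may assume that it is nonzero and supported in one class modulo $\ZZ^n$, hence modulo $L$. By \eqref{eq:growth} its support has a point $v$ of least weight, unique because $w$ is generic. For all $w'$ near $w$, \eqref{eq:growth} holds with $c/2$ in place of $c$, so only a fixed finite set of points can have smaller $w'$--weight than $v$. By continuity none does when $w'$ is close enough to $w$. Hence $F$ is basic.
\end{proof}

For pointed $A$, the isomorphism in the next proposition is due to Dickenstein, Mart\'inez and Matusevich \cite[Theorem 6.4]{DMM}.

\begin{prop}\label{prop:conv}
Let $w$ be generic and assume that $T=T_w$ refines $\Gamma_A$. There is a nonempty open set $\cU_w$, independent of $\beta$, on which all elements of $\cS_T(A,\beta)$ converge. For every $p\in\cU_w$, summation is an isomorphism from $\cS_T(A,\beta)$ onto the space of holomorphic solutions at $p$, and $\dim\cS_T(A,\beta)=\rank(M_A(\beta))$.
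\end{prop}

\begin{proof}
The support of a nonzero $z\in\ker_\CC(A)$ is a nonface, so $z^{u_+}\ne0$ for some $u\in G$. By compactness there is $M>0$ such that
\begin{equation}\label{eq:M}
Az=0,\ \|z\|=1\quad\Longrightarrow\quad|z^{u_+}|\ge2/M\ \text{ for some }u\in G.
\end{equation}
Put
\[
\cU_w:=\{x\in(\CC^*)^n\mid |x^u|<1/M\text{ for all }u\in G\}.
\]
This set contains $(t^{w_1},\dots,t^{w_n})$ for small $t>0$, and $\Omega=\exp^{-1}(\cU_w)$ is convex.

\smallskip
\emph{Step 1. A solution $F$ of finite determination converges on $\cU_w$ if and only if its weights are bounded below.}

Let $\|v\|\to\infty$ in $\supp(F)$ and put $z=v/\|v\|$. Since $Az\to0$, \eqref{eq:M} gives $u\in G$, depending on $v$, with $|z^{u_+}|\ge2/M-o(1)$. Divide \eqref{eq:toric} by $\|v\|^{\ell(u_+)}$. On polynomials of bounded degree, the operator on the left becomes $z^{u_+}\mathrm{Id}+o(1)$. The one on the right has norm at most $1+o(1)$, because $\ell(u_-)\le\ell(u_+)$. Hence there is $R$ such that, for $v\in\supp(F)$ with $\|v\|>R$,
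\begin{equation}\label{eq:descent}
\|h_v\|\le M\|h_{v-u}\|\qquad\text{for some }u\in G .
\end{equation}
Starting at any $v\in\supp(F)$, move from $v$ to $v-u$ repeatedly, and stop on reaching the finite set $Z=\{v'\in\supp(F)\mid\|v'\|\le R\}$. This path stays in $\supp(F)$, and each move lowers the weight by at least a fixed positive amount. By \eqref{eq:descent}, the positive numbers $t_v=\|h_v\|\,|x^v|$ satisfy $t_v\le q\,t_{v-u}$ at each move, where $q\in(0,1)$ is uniform for $\log x$ in a compact subset of $\Omega$.

If $F$ converges, the $t_v$ are bounded, so every path stops. The weight of $v$ is then at least the least weight on $Z$. Conversely, if the weights are bounded below, every path stops again. It needs at least $\delta(\|v\|-R)$ moves, where $\delta>0$ depends only on $G$. Thus $t_v\le q^{\delta(\|v\|-R)}\max_{v'\in Z}t_{v'}$, which is summable over finitely many translates of $\ZZ^n$.

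\smallskip
\emph{Step 2. Every holomorphic solution at $p$ is the sum of a series of finite determination that converges on $\cU_w$.}

Suppose that the principal symbols vanish at $(x,\xi)$, with $x\in\cU_w$ and $\xi\ne0$. Put $z_j=x_j\xi_j$ and scale $\xi$ so that $\|z\|=1$. The Euler operators give $Az=0$. For $u\in G$, the symbol of $x^{u_+}(\partial^{u_+}-\partial^{u_-})$ is $z^{u_+}$ or $z^{u_+}-x^uz^{u_-}$, so $|z^{u_+}|<1/M$. This contradicts \eqref{eq:M}.

By Theorem \ref{thm:CKK}, the solutions at $p$ form a space of dimension $\rank(M_A(\beta))$ and extend to functions of $y\in\Omega$. Let $\mathbf f(y)$ be a basis, written as a row. The translations $y\mapsto y+2\pi ie_j$ act on it by commuting invertible matrices, which we write as $\exp(2\pi iN_j)$ with commuting $N_j$. Then $\mathbf f(y)\exp(-\sum_jy_jN_j)$ is single valued on the Reinhardt domain $\cU_w$, so its entries have convergent Laurent expansions. The entries of $\exp(\sum_jy_jN_j)$ are finite combinations of monomials $x^\lambda(\log x)^m$, and the claim follows.

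\smallskip
Since summation is injective and $D$--linear, the series found in Step 2 are solutions. Step 1 and Proposition \ref{prop:types} now finish the proof.
\end{proof}

The remaining two results are needed only for the dimension formula.

\begin{lemma}\label{lem:lower}
For any set $K$ of maximal simplices and any $\beta$, we have $\dim\cS_K(A,\beta)\ge\vol(K)$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\CC^d$ such that $\gamma^\sigma$ has support exactly $\sigma$ for each $\sigma\in K$. Let $W$ be the $\CC[[t]]$--module of solutions of $H_A(\beta+t\gamma)$ in $\cL[[t]]$ all of whose types are faces of $K$.

The map $\NN^\osigma\to\ZZ^d/\ZZ A_\sigma$ given by $A_\osigma$ is onto, because its image is a submonoid that generates a finite group. So congruence modulo $L$ divides $P_\sigma$ into $\vol(\sigma)$ classes $Q$. For each of them, expand in powers of $t$ the $\Gamma$--series of \cite{GKZ}
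\[
\varphi_{\sigma,Q}=\sum_{v\in Q}\mathbf e(v+t\gamma^\sigma),\qquad \mathbf e(s):=\prod_j\frac{x_j^{s_j}}{\Gamma(s_j+1)} .
\]
The sum may be extended to the whole coset $Q+L$, as the new terms vanish. Since $\partial_j\mathbf e(s)=\mathbf e(s-e_j)$, it solves $H_A(\beta+t\gamma)$. Its types lie in $\sigma$, so $\varphi_{\sigma,Q}\in W$. For $v\in Q$, its coefficient of $x^v$ is a nonzero element of $\CC[[t]]$ times $\exp(t\langle\gamma^\sigma,\log x\rangle)$. These exponentials are linearly independent over $\CC[[t]]$, because the $\gamma^\sigma$ are distinct. Hence so are the $\varphi_{\sigma,Q}$, and $W$ has rank at least $\vol(K)$.

Setting $t=0$ maps $W$ to $\cS_K(A,\beta)$, with kernel $tW$. If the image has finite dimension $r$, lift a basis of it to $W$. Subtracting combinations of the lifts and dividing by $t$, repeatedly, shows that they generate $W$. Thus $r\ge\vol(K)$.
\end{proof}

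\begin{prop}\label{prop:dim}
For generic $w$ and all $\beta\in\CC^d$,
\[
0\le\dim\cN_w(H_A(\beta))-\vol(T_w)\le\rank(M_A(\beta))-\vol(A).
\]
\end{prop}

\begin{proof}
Put $T=T_w$, so that $\cN_w(H_A(\beta))=\cS_T(A,\beta)$. The first inequality is Lemma \ref{lem:lower}.

Let $\tA$ have columns $(1,0),(1,a_1),\dots,(1,a_n)$, numbered from $0$ to $n$. Its volume is $\vol(A)$, and its kernel consists of the vectors $(-\ell(u),u)$ with $Au=0$. Hence $(0,w)+\one$ is generic for $\tA$. In its triangulation $\tT$, which refines $\Gamma_\tA$, the simplices containing $0$ are the sets $\{0\}\cup\sigma$ with $\sigma\in T$. The other simplices form a set $K$ with $\vol(K)=\vol(A)-\vol(T)$.

Let $\tbeta=(\beta_0,\beta)$, where $\beta_0-\ell(v)\notin\ZZ$ for all $v\in P_T$. This excludes countably many values of $\beta_0$. We have $P_\tT=P'\cup P_K$ with $P'=\{(\beta_0-\ell(v),v)\mid v\in P_T\}$, and the exponent of $x_0$ is an integer on $P_K$ but never on $P'$. Splitting solutions accordingly and using Proposition \ref{prop:types}, we get
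\[
\cS_\tT(\tA,\tbeta)=V\oplus\cS_K(\tA,\tbeta),
\]
where $V$ is the space of solutions supported in $P'$.

We claim that $V\cong\cS_T(A,\beta)$. For $b\in\beta_0+\ZZ$ put
\[
\Phi_b(x^s):=g_b(s)\,x_0^{b-\ell(s)}x^s,\qquad g_b(s):=1/\Gamma(b-\ell(s)+1).
\]
Differentiating in $s$ extends $\Phi_b$ to logarithmic terms, and so to $\cL$:
\[
\Phi_b\bigl(x^vh(\log x)\bigr)=x_0^{b-\ell(v)}x^v\,\bigl(g_b(v+\partial_y)h\bigr)\bigl(\log(x_1/x_0),\dots,\log(x_n/x_0)\bigr).
\]
For $v\in P_T+\ZZ^n$ we have $g_b(v)\ne0$, so $g_b(v+\partial_y)$ is invertible on polynomials. Thus every $\Phi_b$ is injective on series supported in $P_T+\ZZ^n$. Moreover, $\Phi_{\beta_0}$ maps the series supported in $P_T$ onto those supported in $P'$ and killed by $\sum_{j=0}^nx_j\partial_j-\beta_0$. The identities
\[
\partial_0\Phi_b=\Phi_{b-1},\qquad\partial_j\Phi_b=\Phi_{b-1}\partial_j,\qquad x_j\partial_j\Phi_b=\Phi_b\,x_j\partial_j\qquad(j\ge1)
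\]
hold on $x^s$, hence on $\cL$. They show that $\Phi_{\beta_0}$ commutes with each $E_i-\beta_i$, and that the toric operator of $(-\ell(u),u)$, of order $r$ say, sends $\Phi_{\beta_0}F$ to $\Phi_{\beta_0-r}(\partial^{u_+}-\partial^{u_-})F$. So a series $F$ supported in $P_T$ solves $H_A(\beta)$ if and only if $\Phi_{\beta_0}F\in V$. This proves the claim.

Proposition \ref{prop:conv}, applied to $\tA$, now gives
\begin{equation}\label{eq:count}
\rank(M_\tA(\tbeta))=\dim\cS_T(A,\beta)+\dim\cS_K(\tA,\tbeta).
\end{equation}
Apply this also to a generic $w'$ close to $\one$, choosing $\beta_0$ to suit both $w$ and $w'$. For $w'$ the set $K$ has volume zero and is empty. So the left side of \eqref{eq:count} equals $\dim\cS_{T_{w'}}(A,\beta)$, which is $\rank(M_A(\beta))$ by Proposition \ref{prop:conv}. For $w$, the last term of \eqref{eq:count} is at least $\vol(A)-\vol(T)$ by Lemma \ref{lem:lower}. This is the second inequality.
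\end{proof}

The equality $\rank(M_\tA(\tbeta))=\rank(M_A(\beta))$ for generic $\beta_0$, obtained in passing, goes back to Berkesch; see \cite{DMM}.

\section{Comparison with Gevrey solutions of $H_A(\beta)$.}

Fix $\tau$ with $\rank(A_\tau)=d$, and a generic $w$ such that the triangulation $T(\tau):=T_{w_\tau}$ of $A_\tau$ refines $\Gamma_{A_\tau}$ and
\begin{equation}\label{eq:incl}
T(\tau)\subseteq T_w .
\end{equation}
The $j$--th entry of $wB_\sigma$ is $w_j-w_\sigma A_\sigma^{-1}a_j$, so \eqref{eq:incl} holds as soon as $w_\tau$ is small compared with the other coordinates of $w$. This is the choice made in \cite{Fer19}. Let $\cU_{w_\tau}\subseteq Y_\tau$ be the open set given by Proposition \ref{prop:conv} for $A_\tau$.

\begin{theorem}\label{thm:subset}
For all $\beta\in\CC^d$ and $p\in\cU_{w_\tau}$, expanding coefficients in series gives an identification
\[
\Hom_D(M_A(\beta),\Ohat)=\cS_{T(\tau)}(A,\beta).
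\]
In particular, every Gevrey solution along $Y_\tau$ at $p$ belongs to $\cN_w(H_A(\beta))$.
\end{theorem}

\begin{proof}
Consider the series $F=\sum_{\alpha\in\NN^\otau}F^{(\alpha)}x_\otau^\alpha\in\cL$ in which each $F^{(\alpha)}$ is a series in $x_\tau$ of finite determination that converges on $\cU_{w_\tau}$. They form a $D$--module, and summing each $F^{(\alpha)}$ embeds it in $\Ohat$. So $F$ is a solution if and only if its image is. Also, in any solution, the coefficient of $x_\otau^\alpha$ is killed by $H_{A_\tau}(\beta-A_\otau\alpha)$, as one sees by applying the Euler operators and the toric operators of $A_\tau$.

Let $f=\sum_\alpha f_\alpha x_\otau^\alpha$ be a Gevrey solution. By Proposition \ref{prop:conv}, $f_\alpha$ is the sum of some $F^{(\alpha)}\in\cS_{T(\tau)}(A_\tau,\beta-A_\otau\alpha)$. Multiplication by $x_\otau^\alpha$ does not change types, so $F\in\cS_{T(\tau)}(A,\beta)$.

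Conversely, all types of an element $F\in\cS_{T(\tau)}(A,\beta)$ lie in $\tau$. Hence $F=\sum_{\alpha\in\NN^\otau}F^{(\alpha)}x_\otau^\alpha$ with $F^{(\alpha)}\in\cS_{T(\tau)}(A_\tau,\beta-A_\otau\alpha)$, and all these series converge on $\cU_{w_\tau}$.

Finally, $\cS_{T(\tau)}(A,\beta)\subseteq\cS_{T_w}(A,\beta)=\cN_w(H_A(\beta))$ by \eqref{eq:incl} and Proposition \ref{prop:types}.
\end{proof}

\begin{theorem}\label{thm:equal}
Assume in addition that $\pos(\tau)=\pos(A)$. Then, for all $\beta\in\CC^d$ and $p\in\cU_{w_\tau}$,
\[
\Hom_D(M_A(\beta),\Ohat)=\cN_w(H_A(\beta)).
\]
The dimension of this space lies between $\vol(\tau)$ and $\vol(\tau)+\rank(M_A(\beta))-\vol(A)$. In particular, it equals $\vol(\tau)$ when $\beta\notin\varepsilon(A)$.
\end{theorem}

\begin{proof}
The cones of $T(\tau)$ already cover $\pos(A)$, so $T(\tau)=T_w$ and the last inclusion in the previous proof is an equality. Since $T(\tau)$ refines $\Gamma_{A_\tau}$, we have $\vol(T_w)=\vol(\tau)$, and Proposition \ref{prop:dim} gives the bounds.
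\end{proof}

\begin{remark}\label{rem:gevrey}
In Theorem \ref{thm:equal} one can see directly that every formal solution $f$ satisfies a Gevrey estimate. Choose an integer $r\ge1$ with $ra_j\in\NN A_\tau$ for all $j$, and let $\alpha'$ be the remainder of $\alpha$ modulo $r$. The toric operators give $\alpha!\,f_\alpha=\alpha'!\,\partial_\tau^\mu f_{\alpha'}$, where $\ell(\mu)\le s\,\ell(\alpha)$ for a fixed integer $s\ge1$. There are finitely many $f_{\alpha'}$, so Cauchy's inequalities yield $|f_\alpha|\le C^{\ell(\alpha)+1}(\alpha!)^{s-1}$ near $p$.
\end{remark}

\begin{remark}\label{rem:choices}
Our conventions on $w$ and $\cU_{w_\tau}$ lose nothing compared with \cite{Fer19}. For fixed $\beta$, finitely many basic solutions span $\cN_w(H_A(\beta))$, and they remain basic for every $w'$ near $w$, generic or not. The proof of i)$\Rightarrow$iii) in Proposition \ref{prop:types} applies to such $w'$ too. Thus $\cN_{w'}(H_A(\beta))=\cN_w(H_A(\beta))$, and both theorems hold on an open dense set of the weight vectors considered there. Likewise, $\cU_{w_\tau}$ may be replaced by any open set on which the Nilsson solutions of all the systems $H_{A_\tau}(\beta-A_\otau\alpha)$ converge and give all holomorphic solutions, which is the property used in \cite{Fer19}.
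\end{remark}

The following example shows that the inclusion in Theorem \ref{thm:subset} can be strict, and that types must take logarithms into account.

\begin{example}
Let $A=(1\ \ {-1})$, $\beta=0$ and $\tau=\{1\}$, so that $T(\tau)=\{\{1\}\}$ and $T_w=\{\{1\},\{2\}\}$. In the variable $z=x_1x_2$ the system reads $zF''+F'=F$, and $\cN_w(H_A(0))$ has the basis
\[
\phi_1=\sum_{k\ge0}\frac{z^k}{k!^2},\qquad
\phi_2=(\log x_1+\log x_2)\,\phi_1-2\sum_{k\ge1}\Bigl(1+\frac12+\dots+\frac1k\Bigr)\frac{z^k}{k!^2}.
\]
The two series have the same support, but $\phi_2$ contains the monomial $\log x_2$, whose type $\{2\}$ is not a face of $T(\tau)$. The Gevrey solutions along $\{x_2=0\}$ are therefore the multiples of $\phi_1$.
\end{example}

\begin{thebibliography}{MMW05}

\bibitem[Ado94]{Ado} A. Adolphson, \emph{Hypergeometric functions and rings generated by monomials}, Duke Math. J. \textbf{73} (1994), 269--290.

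\bibitem[BF20]{BF} C. Berkesch and M.-C. Fern\'andez-Fern\'andez, \emph{Characteristic cycles and Gevrey series solutions of $A$-hypergeometric systems}, Algebra Number Theory \textbf{14} (2020); arXiv:1902.04339.

\bibitem[DMM12]{DMM} A. Dickenstein, F. N. Mart\'inez and L. F. Matusevich, \emph{Nilsson solutions for irregular $A$-hypergeometric systems}, Rev. Mat. Iberoam. \textbf{28} (2012), 723--758.

\bibitem[Fer10]{Fer10} M.-C. Fern\'andez-Fern\'andez, \emph{Irregular hypergeometric $\mathcal D$-modules}, Adv. Math. \textbf{224} (2010), 1735--1764.

\bibitem[Fer19]{Fer19} M.-C. Fern\'andez-Fern\'andez, \emph{Gevrey and formal Nilsson solutions of $A$-hypergeometric systems}, arXiv:1908.01427 (2019).

\bibitem[GGZ87]{GGZ} I. M. Gel'fand, M. I. Graev and A. V. Zelevinsky, \emph{Holonomic systems of equations and series of hypergeometric type}, Dokl. Akad. Nauk SSSR \textbf{295} (1987), 14--19.

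\bibitem[GKZ89]{GKZ} I. M. Gel'fand, M. M. Kapranov and A. V. Zelevinsky, \emph{Hypergeometric functions and toric varieties}, Funktsional. Anal. i Prilozhen. \textbf{23} (1989), no.~2, 12--26.

\bibitem[MMW05]{MMW} L. F. Matusevich, E. Miller and U. Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. \textbf{18} (2005), 919--941.

\bibitem[Nag26]{Nag} M. Nagamine, \emph{Hilbert series and logarithmic degrees of $A$-hypergeometric series}, arXiv:2608.01778 (2026).

\bibitem[Oku26]{Oku} G. Okuyama, \emph{Finite directional coefficient modules over Euler fibers of $A$-hypergeometric systems}, arXiv:2609.02449 (2026).

\bibitem[PST04]{PST} M. Passare, T. Sadykov and A. Tsikh, \emph{Singularities of nonconfluent hypergeometric functions in several variables}, arXiv:math/0405259 (2004).

\bibitem[Sai02]{Sai} M. Saito, \emph{Logarithm-free $A$-hypergeometric series}, Duke Math. J. \textbf{115} (2002), 53--73.

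\bibitem[SST00]{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Algorithms and Computation in Mathematics 6, Springer, 2000.

\bibitem[SW08]{SW} M. Schulze and U. Walther, \emph{Irregularity of hypergeometric systems via slopes along coordinate subspaces}, Duke Math. J. \textbf{142} (2008), 465--509.

\bibitem[Sti98]{Sti} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, in: Integrable systems and algebraic geometry, World Scientific, 1998, 412--452.

\bibitem[Stu96]{Stu} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
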